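\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\Ec{{\mathcal{E}}}
\newcommand\Mcal{{\mathcal{M}}}
\newcommand\Nc{{\mathcal{N}}}
\newcommand\Sc{{\mathcal{S}}}
\newcommand\eps{\epsilon}
\newcommand\tdet{{\textstyle\det}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Multiplicativity of determinants on bimodules]
{A short proof of multiplicativity for determinants on operator bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L52}
\keywords{Determinant, trace, II$_1$-factor, operator bimodule, Riemann sum}

\begin{abstract}
Given a positive trace $\varphi$ on a bimodule $\Ec(\Mcal,\tau)$ of operators
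affiliated to a II$_1$-factor, Dykema, Sukochev and Zanin proved that the
determinant $\exp(\varphi(\log|X|))$ is multiplicative on the $*$-algebra
$\Ec_{\log}(\Mcal,\tau)$. We give a short, self-contained proof of their
theorem. In place of the Dykema--Kalton description of sums of commutators,
on which the original proof depends, we use the splitting of a Riemann sum
into its odd and even terms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mcal$ be a II$_1$-factor and let $\tau$ be its tracial state.
Fuglede and Kadison~\cite{FK52} showed that $X\mapsto\exp(\tau(\log|X|))$ is
multiplicative on the invertible elements of $\Mcal$, and Haagerup and
Schultz~\cite{HS07} extended this to affiliated operators for which
$\log_+|X|$ is integrable. Dykema, Sukochev and Zanin~\cite{DSZ17} then showed
that $\tau$ may be replaced by any positive trace on any bimodule of affiliated
operators. The purpose of this note is to give an elementary proof of the last
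result.

Write $\Sc(\Mcal,\tau)$ for the $*$-algebra of closed, densely defined
operators affiliated to $\Mcal$. The generalized singular numbers of
$X\in\Sc(\Mcal,\tau)$ are
\[
\mu(s,X)=\inf\{\|X(1-p)\|\mid p\in\Mcal\text{ a projection},\ \tau(p)\le s\},
\qquad s\ge0.
\]
The function $\mu(X)=\mu(\cdot,X)$ is nonincreasing, is finite for $s>0$,
vanishes for $s\ge1$, and has $\mu(0,X)=\|X\|$.

A \emph{Calkin function space} is a linear space $E$ of measurable functions on
$(0,1)$ that contains $f$ whenever it contains some $g$ with $f^*\le g^*$; here
$f^*$ is the decreasing rearrangement of $|f|$. We always assume $E\ne\{0\}$.
The associated $\Mcal$-bimodule is
\[
\Ec(\Mcal,\tau)=\{X\in\Sc(\Mcal,\tau)\mid\mu(X)\in E\};
\]
see Section~2.4 of~\cite{LSZ13}. A \emph{trace} on $\Ec(\Mcal,\tau)$ is a
linear functional that is invariant under conjugation by the unitaries of
$\Mcal$. It is \emph{positive} if it is nonnegative on positive operators.
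We put $\log_\pm=\max(\pm\log,0)$.

\begin{defi}[\cite{DSZ17}]\label{def:det}
Let $\Ec_{\log}(\Mcal,\tau)=\{X\in\Sc(\Mcal,\tau)\mid
\log_+|X|\in\Ec(\Mcal,\tau)\}$. For a trace $\varphi$ on $\Ec(\Mcal,\tau)$
and $X\in\Ec_{\log}(\Mcal,\tau)$, set
\[
\tdet_\varphi(X)=
\begin{cases}
\exp(\varphi(\log|X|)),&\ker X=\{0\}\text{ and }\log_-|X|\in\Ec(\Mcal,\tau),\\
0,&\text{otherwise.}
\end{cases}
\]
\end{defi}

The result to be proved is Theorem~1.3 of~\cite{DSZ17}.

\begin{thm}\label{thm:main}
Let $E$ be a Calkin function space and let $\varphi$ be a positive trace on
$\Ec(\Mcal,\tau)$. Then $\Ec_{\log}(\Mcal,\tau)$ is a $*$-subalgebra of
$\Sc(\Mcal,\tau)$, and
\begin{equation}\label{eq:mult}
\tdet_\varphi(AB)=\tdet_\varphi(A)\tdet_\varphi(B),
\qquad A,B\in\Ec_{\log}(\Mcal,\tau).
\end{equation}
\end{thm}

The proof in~\cite{DSZ17}, which is the only one we know of, first truncates
$A$ and $B$ and applies the Fuglede--Kadison theorem. This gives an integral
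estimate for the eigenvalue functions of $\log|AB|$, $\log|A|$ and $\log|B|$.
Majorization inequalities (Lemmas~2.3--2.6 there) turn it into an estimate for
the single operator $\log|AB|-\log|A|-\log|B|$. Finally, a reformulation
(Theorem~2.7 there) of a theorem of Dykema and Kalton~\cite{DK05} shows that
this operator is a sum of commutators.

We keep the idea of truncating, but estimate a Riemann sum instead of an
integral. The second and third steps then become unnecessary. Indeed, if $h$ is
the function formed from suitable Riemann sums of a function $f$, then
separating odd and even terms gives $f=h-h_1-h_2$, where $h_1$ and $h_2$ are
rearrangements of two complementary pieces of $h$. Hence $\varphi(f)=0$ as
soon as $h\in E$. Beyond standard facts on projections and singular numbers,
the proof needs only the Fuglede--Kadison theorem for bounded invertible
operators, whose short proof is included.

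The criterion just described, Lemma~\ref{lem:split}, is a discrete relative of
results of Figiel and Kalton~\cite{FiK02} and of~\cite{DK05}, which detect the
vanishing of all symmetric functionals or traces by means of averages of Hardy
type. Dyadic decompositions have long been used to study traces; see
Pietsch~\cite{P90} and, for von Neumann algebras, Levitina and
Usachev~\cite{LU20}. None of these results is used below.

\begin{remark}
The predual of $\Mcal$ is assumed separable in~\cite{DSZ17}; we do not need
this. The assumption $E\ne\{0\}$ is implicit there, since for $E=\{0\}$ the
set $\Ec_{\log}(\Mcal,\tau)$ is the unit ball of $\Mcal$.
\end{remark}

The argument takes place almost entirely in $E$, and so it also gives the
following.

\begin{prop}\label{prop:general}
Let $\Nc$ be any von Neumann algebra with a faithful normal tracial state
$\tau$. Let $\psi$ be a linear functional on $E$, not necessarily positive,
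that takes equal values on real functions having the same distribution. Then
\[
X\mapsto\psi\big(\mu(\log_+|X|)-\mu(\log_-|X|)\big)
\]
is a homomorphism from the group of invertible elements of the algebra
$\Ec_{\log}(\Nc,\tau)$ to $(\mathbb C,+)$.
\end{prop}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:general} treats Proposition~\ref{prop:general}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We abbreviate $\Sc(\Mcal,\tau)$, $\Ec(\Mcal,\tau)$ and
$\Ec_{\log}(\Mcal,\tau)$ to $\Sc$, $\Ec$ and $\Ec_{\log}$, and use the
following notation and standard facts. For those on singular numbers, see
Section~2 of~\cite{FK86}.

\begin{enumerate}[label=$\bullet$,leftmargin=20pt]
\item
Functions on $(0,1)$ are taken to be Borel and are extended by zero to
$[1,\infty)$. We write $D_2g(x)=g(x/2)$ for $0<x<1$. If $0\le g\in E$, then
$D_2g\in E$, because $D_2g$ has the distribution of the sum of
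$g1_{(0,1/2)}$ and its translate by $\frac12$. It follows that $E$ contains
$L_\infty$.

\item
The distribution of a self-adjoint $T\in\Sc$ is the probability measure
$I\mapsto\tau(1_I(T))$. If $T\ge0$, it is also the distribution of the function
$\mu(T)$ on $(0,1)$, and $\tau(1_{(c,\infty)}(T))\le s$ whenever
$c\ge\mu(s,T)$. We have $\mu(X)=\mu(X^*)=\mu(|X|)$ and, for $s>0$,
\begin{equation}\label{eq:mu}
\mu(2s,X+Y)\le\mu(s,X)+\mu(s,Y),\qquad\mu(2s,XY)\le\mu(s,X)\mu(s,Y).
\end{equation}

\item
The rank $\rk X$ is the trace of the support projection of $|X|$. It is
subadditive, and $\rk(XY)\le\min(\rk X,\rk Y)$. Directly from the definition
of $\mu$,
\begin{equation}\label{eq:interlace}
\rk(X-Y)\le t\quad\implies\quad\mu(s+t,X)\le\mu(s,Y)\quad(s\ge0),
\end{equation}
since $X(1-p\vee q)=Y(1-p\vee q)$ for every projection $p$, where $q$ is the
support of $|X-Y|$.

\item
As $\Mcal$ is finite, $X$ is invertible in $\Sc$ if and only if
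$\ker X=\{0\}$, and in that case $X=U|X|$ with $U\in\Mcal$ unitary.

\item
We set $u_X=\log_+\mu(X)=\mu(\log_+|X|)$, so that $X\in\Ec_{\log}$ means
$u_X\in E$. If $X$ is invertible in $\Sc$, then $|X|^{-1}=|(X^{-1})^*|$ gives
$\mu(\log_-|X|)=u_{X^{-1}}$, and we set
\[
w_X=u_X-u_{X^{-1}}.
\]
In particular, $\tau(\log|Y|)=\int_0^1w_Y$ when $Y$ is invertible in $\Mcal$.
\end{enumerate}

The first two lemmas are known. We recall their proofs for completeness.

\begin{lemma}[Fuglede--Kadison~\cite{FK52}]\label{lem:FK}
If $A$ and $B$ are invertible in $\Mcal$, then
$\tau(\log|AB|)=\tau(\log|A|)+\tau(\log|B|)$.
\end{lemma}
\begin{proof}
Write $B=e^TV$ with $T$ self-adjoint and $V$ unitary, and put
$Z_s=e^{sT}A^*Ae^{sT}$ for $0\le s\le1$. The formula
$\frac d{ds}\tau(q(Z_s))=\tau(q'(Z_s)Z_s')$ holds for polynomials $q$ by the
trace property. It then holds for $q=\log$, by $C^1$-approximation on a compact
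subinterval of $(0,\infty)$ containing the spectra of all $Z_s$. Thus
\[
\tfrac d{ds}\tau(\log Z_s)=\tau\big(Z_s^{-1}(TZ_s+Z_sT)\big)=2\tau(T).
\]
Now integrate over $[0,1]$ and use $Z_0=|A|^2$, $V^*Z_1V=|AB|^2$ and
$V^*TV=\log|B|$.
\end{proof}

The rounding argument in the next proof is the one used for Theorem~1.1 and
Lemma~3.1 of~\cite{DSZ17}.

\begin{lemma}\label{lem:distr}
If $S,T\in\Ec$ are self-adjoint and have the same distribution, then
$\varphi(S)=\varphi(T)$.
\end{lemma}
\begin{proof}
Let $\eps>0$. For $n\in\mathbb Z$, let $p_n$ and $q_n$ be the spectral
projections of $S$ and $T$ for the interval $[n\eps,(n+1)\eps)$. They have
equal traces and $\Mcal$ is a factor, so there is a unitary $U\in\Mcal$ with
$Uq_nU^*=p_n$ for all $n$. Both $S$ and $UTU^*$ lie between
$R=\sum_nn\eps p_n$ and $R+\eps$. Hence $-\eps\le S-UTU^*\le\eps$, and so
$|\varphi(S)-\varphi(T)|\le\eps\varphi(1)$.
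\end{proof}

Fix a self-adjoint $H\in\Mcal$ whose distribution is Lebesgue measure on
$(0,1)$. For $f\in E$ we have $\mu(f(H))=f^*$, so we may define
$\varphi(f)=\varphi(f(H))$. By Lemma~\ref{lem:distr}, this linear functional on
$E$ takes equal values on real functions with the same distribution, and
$\varphi(T)=\varphi(\mu(T))$ for $0\le T\in\Ec$. Applying this to
$\log_\pm|X|$, we get
\begin{equation}\label{eq:phiw}
\varphi(\log|X|)=\varphi(w_X)
\qquad\text{if $\ker X=\{0\}$ and $u_X,u_{X^{-1}}\in E$.}
\end{equation}

For $x\in(0,1)$, let $t(x)$ be the number
$t\in\{\frac12,\frac14,\frac18,\dots\}$ with $t\le x<2t$. For a function $f$
on $(0,1)$, define
\[
(\Sigma f)(x)=\sum_{j\ge0}f\big(x+j\,t(x)\big),\qquad 0<x<1.
\]
Each of these sums is finite, and $\Sigma$ is linear. The next lemma is the
key to the proof.

\begin{lemma}\label{lem:split}
If $f\in E$ is real and $\Sigma f\in E$, then $\varphi(f)=0$.
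\end{lemma}
\begin{proof}
Put $h=\Sigma f$. Let $x<\frac12$ and $t=t(x)$. Then $x+t\in[2t,3t)$ and
$x+2t\in[3t,4t)$, so $t(x+t)=t(x+2t)=2t$. Therefore the terms of $h(x)$ with
$j$ odd add up to $h(x+t)$, and those with $j\ge2$ even add up to $h(x+2t)$.
For $x\ge\frac12$ we simply have $h(x)=f(x)$. Thus
\[
f=h-h_1-h_2,\qquad\text{where}\quad
h_i(x)=\begin{cases}h(x+i\,t(x)),&x<\frac12,\\0,&x\ge\frac12.\end{cases}
\]
The maps $x\mapsto x+t(x)$ and $x\mapsto x+2t(x)$ are piecewise translations.
They carry $(0,\frac12)$ bijectively onto
\[
I_1=\bigcup_t\,[2t,3t)\qquad\text{and}\qquad I_2=\bigcup_t\,[3t,4t),
\]
respectively, where $t$ runs through $\frac14,\frac18,\dots$. So $h_i$ has the
same distribution as $h1_{I_i}$, and in particular lies in $E$. Since $I_1$ and
$I_2$ partition $(0,1)$,
\[
\varphi(f)=\varphi(h)-\varphi(h1_{I_1})-\varphi(h1_{I_2})=0.\qedhere
\]
\end{proof}

The last lemma says that $\Sigma w_X$ can be computed, up to a controlled
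error, from any bounded invertible operator that is close to $X$ in rank. It
plays the role of Lemma~2.1 of~\cite{DSZ17}.

\begin{lemma}\label{lem:riemann}
Let $x\in(0,1)$, $t=t(x)$ and $c\ge0$. Suppose that $X$ is invertible in
$\Sc$, that $Y$ is invertible in $\Mcal$ with $\|Y^{\pm1}\|\le e^c$, and that
$\rk(X-Y)\le t$. Then
\[
\big|(\Sigma w_X)(x)-t^{-1}\tau(\log|Y|)\big|\le6c.
\]
\end{lemma}
\begin{proof}
Since $t\le x<2t$, applying~\eqref{eq:interlace} in both directions gives
\[
u_Y((j+3)t)\le u_X(x+jt)\le u_Y(jt),\qquad j\ge0.
\]
Hence $(\Sigma u_X)(x)$ lies between $\sum_{j\ge3}u_Y(jt)$ and
$\sum_{j\ge0}u_Y(jt)$. So does $t^{-1}\int_0^1u_Y$, because $u_Y$ is
nonnegative and nonincreasing. As $u_Y\le c$, we obtain
\[
\Big|(\Sigma u_X)(x)-t^{-1}\int_0^1u_Y\Big|\le3c.
\]
The same estimate holds for $X^{-1}$ and $Y^{-1}$, since
$X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$ has rank at most $t$. Subtracting gives the
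assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $u_{A^*}=u_A$ and, by~\eqref{eq:mu},
\[
u_{AB}\le D_2u_A+D_2u_B,\qquad u_{A+B}\le\log2+D_2u_A+D_2u_B.
\]
Since $\Ec_{\log}$ also contains the scalars, it is a unital $*$-subalgebra of
$\Sc$. Let $G$ be its group of invertible elements. By
Definition~\ref{def:det}, an element $X\in\Ec_{\log}$ has
$\tdet_\varphi(X)\ne0$ exactly when $\ker X=\{0\}$ and $u_{X^{-1}}\in E$, that
is, when $X\in G$.

Let $A,B\in\Ec_{\log}$. If $AB\in G$, then $\ker B=\{0\}$, so $B$, and hence
$A$, is invertible in $\Sc$. The inverses $B^{-1}=(AB)^{-1}A$ and
$A^{-1}=B(AB)^{-1}$ belong to $\Ec_{\log}$, so $A,B\in G$. Consequently, both
sides of~\eqref{eq:mult} vanish unless $A,B\in G$.

Suppose then that $A,B\in G$, and consider the following elements of $E$:
\[
f=w_{AB}-w_A-w_B,\qquad g=\mu(\log|A|)+\mu(\log|B|).
\]
By~\eqref{eq:phiw}, we must show that $\varphi(f)=0$. By
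Lemma~\ref{lem:split}, it suffices to show that $\Sigma f\in E$.

Fix $x\in(0,1)$, and put $t=t(x)$ and $c=g(t/2)$. The projection
$p=1_{[-c,c]}(\log|A|)$ satisfies $\tau(1-p)\le t/2$. With $A=U|A|$ the polar
decomposition, let
\[
A_0=U(|A|p+1-p).
\]
Then $\|A_0^{\pm1}\|\le e^c$, and $A-A_0=(A-U)(1-p)$ has rank at most $t/2$.
Define $B_0$ from $B$ in the same way. Then $\|(A_0B_0)^{\pm1}\|\le e^{2c}$,
and
\[
AB-A_0B_0=(A-A_0)B+A_0(B-B_0)
\]
has rank at most $t$. Apply Lemma~\ref{lem:riemann} to the pairs
$(AB,A_0B_0)$, $(A,A_0)$ and $(B,B_0)$, with the constants $2c$, $c$ and $c$.
The terms involving $\tau$ cancel by Lemma~\ref{lem:FK}, and we are left with
\[
|(\Sigma f)(x)|\le24c\le24\,g(x/4),
\]
where the last inequality holds because $t/2>x/4$. Thus
$|\Sigma f|\le24D_2D_2g$, and $\Sigma f\in E$.
\end{proof}

\section{Proof of Proposition~\ref{prop:general} and an example}
\label{sec:general}

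\begin{proof}[Proof of Proposition~\ref{prop:general}]
The map in question is $X\mapsto\psi(w_X)$. In Section~\ref{sec:main}, the
assumptions that $\Mcal$ is a II$_1$-factor and that $\varphi$ is positive
served only to pass from $\varphi$ to a functional on $E$, through
Lemma~\ref{lem:distr} and the choice of $H$. Everything else applies to $\Nc$
unchanged. Thus $\Ec_{\log}(\Nc,\tau)$ is an algebra, and
$\Sigma(w_{AB}-w_A-w_B)\in E$ for all of its invertible elements $A$ and $B$.
The proof of Lemma~\ref{lem:split}, with $\psi$ in place of $\varphi$, gives
$\psi(w_{AB})=\psi(w_A)+\psi(w_B)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also holds for traces that are not positive, with
$\tdet_\varphi$ complex-valued. Fack and de la Harpe~\cite{FH80} proved that
every element of a II$_1$-factor on which $\tau$ vanishes is a finite sum of
commutators. So every trace $\varphi$ agrees with $\varphi(1)\tau$ on $\Mcal$,
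and the proof of Lemma~\ref{lem:distr} ends with
$|\varphi(S)-\varphi(T)|\le\eps|\varphi(1)|$. Positivity was used nowhere else.
\end{remark}

\begin{example}
Take $E=L_1$ and $\varphi=\tau$, which is the case treated in~\cite{HS07}. For
the scalar operator $A=e$ we have $w_A=1$ on $(0,1)$, and
$(\Sigma w_A)(x)=t(x)^{-1}-1$ is not integrable. So the three functions
$\Sigma w_{AB}$, $\Sigma w_A$ and $\Sigma w_B$ need not belong to $E$
separately. It is the cancellation supplied by Lemma~\ref{lem:FK} that places
$\Sigma w_{AB}-\Sigma w_A-\Sigma w_B$ in $E$.
\end{example}

\end{document}
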